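\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\r{\mathbb{R}}
\def\rd{\mathbb{R}^d}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\cE{\mathcal{E}}
\def\Tr{\operatorname{Tr}}
\def\ran{\operatorname{ran}}
\def\dd{\,\mathrm{d}}
\def\one{\mathbf{1}}
\title{Binding for orthonormal Schr\"odinger systems in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We look for ground states of the system
$$-\Delta u_i-\Big(\sum_{j=1}^N|u_j|^2\Big)^{p-1}u_i=\mu_iu_i\ \text{ in }\rd,\qquad i=1,\ldots,N,$$
where $u_1,\ldots,u_N$ are orthonormal, $d\geq2$ and $1<p<1+\frac2d$. Gontier, Lewin and Nazar conjectured that the energy satisfies strict binding inequalities, and hence has a minimizer, for all $N$ and $p$. In all sufficiently high dimensions we prove this for every $N$ when $p\leq1+\frac{2}{d+d^{-1/100}}$, and for every $p$ when $N\leq d^{d/30}$. In particular, for each fixed value of $\frac{p}{p-1}-\frac d2$ the conjecture is true in all large dimensions. We also prove it for every $N$ and every $d\geq 2$ when $p\leq1+\frac2{d+3}$.
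\end{abstract}

\section{Introduction}

This paper deals with the system
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta u_i-\Big(\sum\limits_{j=1}^N|u_j|^2\Big)^{p-1}u_i=\mu_iu_i,\\
u_i\in H^1(\rd),\quad \langle u_i,u_j\rangle_{L^2}=\delta_{ij},\qquad i,j=1,\ldots,N,
\end{cases}
\end{equation}
where $d\geq2$, $1<p<1+\frac2d$, and the real numbers $\mu_i$ are among the unknowns. It describes $N$ fermions with a local attractive interaction. The orthonormality constraint expresses the Pauli principle. A solution is called a \emph{ground state} if $\mu_1,\ldots,\mu_N$ are the $N$ lowest eigenvalues of the operator on the left-hand side.

Ground states arise as minimizers for
$$J(N):=\inf\Big\{\sum_{i=1}^N\int|\nabla u_i|^2-\frac1p\int\Big(\sum_{i=1}^N|u_i|^2\Big)^p:\ \langle u_i,u_j\rangle=\delta_{ij}\Big\}.$$
By \cite{l,gln}, a minimizer exists and all minimizing sequences are compact up to translations, provided the \emph{binding inequalities}
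\begin{equation}\label{eq:binding}
J(N)<J(N-K)+J(K),\qquad K=1,\ldots,N-1,
\end{equation}
are satisfied. For a single equation such inequalities follow by scaling the mass. Orthonormality rules that out. Gontier, Lewin and Nazar \cite[Conjecture 2]{gln} conjectured that \eqref{eq:binding} holds true for every $N\geq2$ and every $1<p<\min\{2,1+\frac2d\}$.

They proved it for $N=2$ and along an unspecified sequence $N_j\to\infty$. They also proved it for every $N$ when $p$ lies below a threshold $p_c(d)$, with $p_c(2)>1.530$ and $p_c(3)>1.444$. The critical exponent is treated in \cite{fgl}, and the one-dimensional problem with $p$ close to $2$ in \cite{cglw}. We know of no further progress on the conjecture for $d\geq2$.

It is convenient to set
$$s:=p-1\qquad\text{and}\qquad\gamma:=\frac p{p-1}-\frac d2 .$$
The range $1<p<1+\frac2d$ corresponds to $1<\gamma<\infty$. The threshold in \cite{gln} comes from the condition $s^2\frac{\gamma}{\gamma-1}|e_{\rm LT}|<|J(1)|$, where $e_{\rm LT}$ is the lower bound for $J(N)/N$ given by the Lieb--Thirring inequality. The recent progress on Lieb--Thirring constants \cite{rs,lift} improves $e_{\rm LT}$, but it cannot bring this condition close to the whole range. Indeed, $|e_{\rm LT}/J(1)|$ is at least the ratio of the Sobolev constant to the semiclassical kinetic constant, raised to the power $\frac{d}{2(\gamma-1)}$, and that ratio tends to $e^2/4$ as $d\to\infty$. So the condition forces $\gamma\geq c\,d/\log d$, and for fixed $\gamma$ it fails in all large dimensions.

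Our main result is the following one.

\begin{theorem}\label{thm:main}
There exists $d_0$ such that, if $d\geq d_0$ and
$$1<p\leq1+\frac{2}{d+d^{-1/100}},$$
then \eqref{eq:binding} holds true for every $N\geq2$. Consequently, $J(N)$ is attained and \eqref{eq:system} has a ground state for every $N$.
\end{theorem}

The assumption on $p$ reads $\gamma\geq1+\frac12d^{-1/100}$. Thus, for every fixed $\gamma>1$, the conjecture is true in all sufficiently high dimensions. The proof is completed in Section \ref{sec:large}.

If $N$ is not too large we reach all the way to the critical exponent. The next result is proved in Section \ref{sec:small}.

\begin{theorem}\label{thm:small}
There exists $d_0$ such that, if $d\geq d_0$ and $2\leq N\leq d^{d/30}$, then \eqref{eq:binding} holds true for every $1<p<1+\frac2d$.
\end{theorem}

Both theorems use the following statement, which is valid in every dimension. Its proof is given in Section \ref{sec:gap}.

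\begin{theorem}\label{thm:alld}
If $d\geq2$ and $1<p\leq1+\frac2{d+3}$, then \eqref{eq:binding} holds true for every $N\geq2$.
\end{theorem}

These results fall short of the full conjecture. For $d\geq d_0$ they leave open the case in which both $\gamma<1+\frac12d^{-1/100}$ and $N>d^{d/30}$. The number $d_0$ given by our proofs is very large, and the exponents $\frac1{100}$ and $\frac1{30}$ are not optimized. For $d=2,3$, Theorem \ref{thm:alld} is contained in \cite{gln}.

As in \cite{gln}, we place two minimizers far apart and compare their nonlinear attraction with the cost of making them orthogonal. The attraction is known to win when the top eigenvalues of the two minimizers are comparable, and $p_c(d)$ was obtained by showing that they always are. We allow them to be arbitrarily different, and examine the minimizer whose top eigenvalue is lower. If it has many particles, we show that it has an empty level deep enough to capture a particle from the other one. If it has few particles it may have no such level. In that case we show that its potential $\big(\sum|u_j|^2\big)^{p-1}$ spreads over a much larger region than the $u_j$ do, so that the attraction wins again.

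Throughout, $c$ and $C$ denote positive absolute constants, except in Section \ref{sec:criteria}, where they may depend on the minimizers. ``For large $d$'' means for $d\geq d_0$ with $d_0$ independent of $p$ and of the number of particles.

\section{Two criteria for binding}\label{sec:criteria}

Set $q:=p/s$ and $\alpha:=ds/2\in(0,1)$, so that $1-\alpha=s(\gamma-1)$. For a finite rank operator $0\leq\Gamma\leq1$ with density $\rho_\Gamma(x):=\Gamma(x,x)$ we write
$$T(\Gamma):=\Tr(-\Delta\Gamma),\qquad F(\Gamma):=\int\rho_\Gamma^p,\qquad\cE(\Gamma):=T(\Gamma)-\tfrac1pF(\Gamma).$$
Then $J(M)$ is the infimum of $\cE$ over the orthogonal projections of rank $M$. We put $J(0):=0$. By Young's inequality,
\begin{equation}\label{eq:young}
\cE(\Gamma)\leq\Tr\big((-\Delta-W)\Gamma\big)+\frac1q\int W^q\qquad\text{for all }0\leq W\in L^q,
\end{equation}
with equality if $W=\rho_\Gamma^s$.

We need the following facts from \cite{gln}. In them, $Y_a(r):=(1+r)^{-\frac{d-1}2}e^{-ar}$.
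\begin{itemize}
\item[$(F_1)$] $J(1)$ is negative and attained, and $J(M+K)\leq J(M)+J(K)$. If \eqref{eq:binding} holds true, then $J(N)$ is attained.
\item[$(F_2)$] If $J(M)$ is attained, there is a minimizer $P=\sum_{i=1}^M|u_i\rangle\langle u_i|$ with real $u_i$ such that $Hu_i=\mu_iu_i$, where
$$\rho:=\rho_P,\qquad V:=\rho^s,\qquad H:=-\Delta-V,$$
and $\mu_1<\mu_2\leq\cdots\leq\mu_M<0$ are the $M$ lowest eigenvalues of $H$. We call $P$ a \emph{cluster of size} $M$ and write $\mu_M=:-\kappa^2$ with $\kappa>0$.
\item[$(F_3)$] \cite[Lemma 19]{gln} For a cluster, $|u_i(x)|\leq CY_{\sqrt{|\mu_i|}}(|x|)$, and the mean of $\rho$ over the sphere $|x|=r$ is at least $cY_\kappa(r)^2$ for large $r$.
\item[$(F_4)$] \cite[Proposition 20]{gln} If two clusters of sizes $M$ and $K$ have top eigenvalues $-\kappa^2$ and $-\eps^2$ with $s\kappa<\eps\leq\kappa$, then $J(M+K)<J(M)+J(K)$.
\end{itemize}
Since $u_1$ does not vanish, $\rho>0$. By elliptic regularity the $u_i$ are smooth and their gradients decay exponentially. For a cluster we abbreviate
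$$R:=\sqrt\rho,\qquad T:=T(P),\qquad F:=F(P),\qquad P^\perp:=1-P,$$
and we let $\mu_{M+1}\leq0$ be the bottom of the spectrum of $H$ on $\ran P^\perp$.

\begin{lemma}\label{lem:basic}
Let $P$ be a cluster of size $M$.
\begin{itemize}
\item[$(i)$] $P$ minimizes $T(\Gamma)F(\Gamma)^{-1/\alpha}$ among the projections of rank $M$, and
$$T=\frac\alpha pF,\qquad J(M)=-\frac{s(\gamma-1)}pF,\qquad\sum_{i=1}^M|\mu_i|=\frac{2\gamma}dT.$$
\item[$(ii)$] $J(M+1)\leq J(M)+\mu_{M+1}$ and $J(M-1)\leq J(M)-\mu_M$. Moreover, $\kappa^{2(1-\alpha)}\geq\frac1{18d}$.
\item[$(iii)$] If $0\leq\Gamma\leq1$ has rank at most $M$, then $\cE(\Gamma)\geq J(M)$ and $\cE(\Gamma)\geq\frac{2J(M)}M\Tr\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i):$ Dilations replace $(T(\Gamma),F(\Gamma))$ by $(\theta T(\Gamma),\theta^\alpha F(\Gamma))$, $\theta>0$. The least energy along this family is
\begin{equation}\label{eq:dilation}
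-\Big((1-\alpha)^{1-\alpha}\alpha^\alpha\,\frac{F(\Gamma)}{p\,T(\Gamma)^\alpha}\Big)^{\frac1{1-\alpha}}.
\end{equation}
For $\Gamma=P$ it is attained at $\theta=1$. Together with $\sum\mu_i=T-F$, this gives $(i)$.

$(ii):$ Apply \eqref{eq:young} with $W=V$, after adding to $P$ a function in $\ran P^\perp$ or removing $u_M$. This proves the first two inequalities, and then $\mu_M\leq J(M)-J(M-1)\leq J(1)$. The function $e^{-\pi|x|^2/2}$ has kinetic energy $\pi d/2$ and potential term $p^{-d/2}\geq1/e$. Since $(1-\alpha)^{1-\alpha}\alpha^\alpha\geq\frac12$ and $p<2$, \eqref{eq:dilation} yields $|J(1)|^{1-\alpha}\geq(2\pi ed)^{-1}$.

$(iii):$ With the eigenfunctions of $\Gamma$ fixed, $\cE$ is a concave function of the eigenvalues on $[0,1]^M$. So it suffices to consider projections of rank $m\leq M$. For $m\geq1$, $(F_1)$ gives $J(M)\leq J(m)$ and $J(M)\leq\lfloor M/m\rfloor J(m)\leq\frac M{2m}J(m)$.
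\end{proof}

\begin{definition}
A cluster of size $M$ is called attractive if it satisfies one of the following conditions:
\begin{itemize}
\item[$(C_1)$] $\mu_{M+1}<-s^2\kappa^2$;
\item[$(C_2)$] for every $w(x)=e^{k\cdot x}$ with $k\in\rd$ and $|k|\leq s\kappa$,
$$\sum_{j=1}^M|\mu_j|\langle u_j,w\rangle^2<\int Vw^2\in(0,\infty].$$
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:criterion}
If every cluster of size less than $N$ is attractive, then \eqref{eq:binding} holds true.
\end{proposition}

\begin{proof}
By induction on $N$ and $(F_1)$, there are clusters of all sizes less than $N$. Let $M+K=N$, let $P$ be a cluster of size $M$, and take a cluster of size $K$ with functions $v_i$, eigenvalues $\nu_i$ and potential $V'$. Write $\nu_K=-\eps^2$. Exchanging the clusters if necessary, we assume that $\eps\leq\kappa$. By $(F_4)$ we may even assume that $\eps\leq s\kappa<\kappa$. We distinguish two cases.

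1) If $P$ satisfies $(C_1)$, Lemma \ref{lem:basic}$(ii)$ gives
$$J(N)\leq J(M+1)+J(K-1)\leq J(M)+J(K)+\mu_{M+1}+\eps^2<J(M)+J(K).$$

2) Let $P$ satisfy $(C_2)$, and set $\eta:=Y_\eps(r)$. If $\nu_i=\nu_K$, then $v_i=G*(V'v_i)$, where $G$ is the Green function of $-\Delta+\eps^2$. Here $G(x)/Y_\eps(|x|)$ has a positive limit at infinity, and $|V'v_i|\leq Ce^{-(1+2s)\eps|x|}$ by $(F_3)$. Hence, for each unit vector $\theta$,
$$\eta^{-1}v_i(x+r\theta)\to c_i(\theta)\,w(x)\quad\text{as }r\to\infty,\qquad w(x):=e^{-\eps\theta\cdot x}.$$
If $\nu_i<\nu_K$ the same is true with $c_i(\theta)=0$. In both cases the left-hand side is bounded in absolute value by $C(1+|x|)^{\frac{d-1}2}e^{\eps|x|}$. The lower bound in $(F_3)$ allows us to fix $\theta$ so that $\sum_ic_i(\theta)^2>0$.

Let $Pw:=\sum_j\langle u_j,w\rangle u_j$. As $\Delta w=\eps^2w$, we have $\int Vwu_j=(|\mu_j|-\eps^2)\langle u_j,w\rangle$. Therefore the quantity
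$$Q_B:=\int\big(|\nabla Pw|^2+\eps^2|Pw|^2\big)-\int_BV(w-Pw)^2$$
tends to $\sum_j(|\mu_j|-\eps^2)\langle u_j,w\rangle^2-\int Vw^2$ as the ball $B$ increases to $\rd$. By $(C_2)$ we may fix $B$ with $Q_B<0$.

Denote translation by $r\theta$ with a superscript $r$, and set
$$\xi_i:=-Pv_i^r,\qquad z_i:=v_i^r+\xi_i,\qquad U_r:=\one_B(V-V'^r)_+ .$$
Since $\eps<\kappa$, dominated convergence gives $\xi_i/\eta\to-c_i(\theta)Pw$ in $H^1$. Consider the matrices
$$S_{ik}:=\langle z_i,z_k\rangle,\qquad A_{ik}:=\langle z_i,(-\Delta-V'^r-U_r)z_k\rangle .$$
As $\langle v_i^r,\xi_k\rangle=-\langle\xi_i,\xi_k\rangle$, we have $S_{ik}=\delta_{ik}+O(\eta^2)$ and $A_{ik}=\nu_i\delta_{ik}+O(\eta^2)$. Since $V'^r$ is bounded and tends to $0$ locally uniformly,
$$A_{ii}-\nu_iS_{ii}=\langle\xi_i,(-\Delta-V'^r-\nu_i)\xi_i\rangle-\int U_rz_i^2=\eta^2\big(c_i(\theta)^2Q_B+o(1)\big).$$
It follows that, for large $r$,
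$$\Tr(S^{-1}A)=\sum_i\nu_i+\sum_i(A_{ii}-\nu_iS_{ii})+O(\eta^4)<\sum_i\nu_i.$$
Now apply \eqref{eq:young} to the projection onto $\ran P\oplus\operatorname{span}\{z_i\}$, with $W:=\max\{V,V'^r\}$. As $W\geq V$, $W\geq V'^r+U_r$ and $W^q\leq V^q+(V'^r)^q$, we obtain
$$J(N)\leq\sum_j\mu_j+\Tr(S^{-1}A)+\frac1q\int V^q+\frac1q\int V'^q<J(M)+J(K).\qedhere$$
\end{proof}

\section{The first empty level}\label{sec:gap}

For a cluster $P$ define
$$D:=\sum_{i=1}^M\|P^\perp\nabla u_i\|^2\leq T,$$
where $\|\cdot\|$ denotes the $L^2$-norm. The following lemma rests on the commutator sum rules of Harrell and Stubbe \cite{hs}; see also \cite{lp}. With $D$ replaced by $T$, \eqref{eq:yang} below is Yang's second inequality \cite{y}.

\begin{lemma}\label{lem:sumrule}
Every cluster satisfies
$$(i)\quad|\mu_{M+1}|\geq\frac{\gamma-1-D/T}{\gamma}\,\kappa^2,\qquad\qquad(ii)\quad D^2\leq M\int V|\nabla R|^2.$$
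\end{lemma}

\begin{proof}
Since $R|\nabla V|=2sV|\nabla R|\in L^2$, we have $u_i\in H^3$, and
$$(H-\mu_i)(x_ku_i)=-2\partial_ku_i,\qquad(H-\mu_i)\partial_ku_i=u_i\,\partial_kV.$$
Let $x_{ij}:=\int x\,u_iu_j\in\rd$. Let $\sigma_i$ be the sum over $k$ of the spectral measures of $H-\mu_i$ for the vectors $P^\perp(x_ku_i)$. It is supported in $[\mu_{M+1}-\mu_i,\infty)\subset[0,\infty)$. The previous identities give
\begin{align}
&\int t\dd\sigma_i+\sum_j(\mu_j-\mu_i)|x_{ij}|^2=d,\label{eq:s1}\\
&\sum_i\int t^2\dd\sigma_i=4D,\qquad\sum_{i,j}(\mu_j-\mu_i)^2|x_{ij}|^2=4(T-D),\label{eq:s2}\\
&\int t^3\dd\sigma_i+\sum_j(\mu_j-\mu_i)^3|x_{ij}|^2=4\int u_i\nabla V\cdot\nabla u_i.\label{eq:s3}
\end{align}

$(i):$ Multiply \eqref{eq:s1} by $\mu_{M+1}-\mu_i$, sum over $i$, and symmetrize the double sum. As $\mu_{M+1}-\mu_i\leq t$ on the support of $\sigma_i$, \eqref{eq:s2} yields
\begin{equation}\label{eq:yang}
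d\sum_i(\mu_{M+1}-\mu_i)\leq4D+2(T-D)=2T+2D.
\end{equation}
By Lemma \ref{lem:basic}$(i)$, the left-hand side equals $2\gamma T-dM|\mu_{M+1}|$, and $dM\kappa^2\leq2\gamma T$. This proves $(i)$.

$(ii):$ When \eqref{eq:s1} and \eqref{eq:s3} are summed over $i$, the double sums vanish by antisymmetry. So $\sum_i\int t\dd\sigma_i=dM$ and $\sum_i\int t^3\dd\sigma_i=8s\int V|\nabla R|^2$. The Cauchy--Schwarz inequality gives $16D^2\leq8dsM\int V|\nabla R|^2$, and $ds<2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alld}]
The assumption means that $\gamma\geq\frac52$, and it implies that $s\leq\frac25$. Since $D\leq T$, Lemma \ref{lem:sumrule}$(i)$ gives $|\mu_{M+1}|\geq\frac15\kappa^2>s^2\kappa^2$. So every cluster satisfies $(C_1)$, and Proposition \ref{prop:criterion} applies.
\end{proof}

\section{Small clusters}\label{sec:small}

From now on we assume that $1<\gamma\leq\frac52$. We shall show that a small cluster which fails $(C_1)$ satisfies $(C_2)$. Set
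$$\Theta(a):=\min\{a^2,a^{1/2}\},\qquad a\geq0.$$

\begin{lemma}\label{lem:key}
For large $d$ the following holds true. Let $P$ be a cluster of size $M\leq d^{d/30}$ with $\mu_{M+1}\geq-s^2\kappa^2$. Let $w(x)=e^{k\cdot x}$ with $|k|\leq s\kappa$ and $\int Vw^2<\infty$. Then
$$\sum_{\mu_i\leq-v}\langle u_i,w\rangle^2\leq\frac19\int\Theta(V/v)\,w^2\qquad\text{for every }v\geq\kappa^2.$$
\end{lemma}

The idea is to run the heat flow of $H$ from the region where $V$ is small. The initial datum is almost orthogonal to the deep eigenfunctions, so the solution grows slowly. But the solution is positive, so a noticeable overlap with the modulus of a deep eigenfunction would make it grow fast.

\begin{proof}
\emph{Step 1. Normalization.} Set
$$n:=\frac1{2s}\in\Big(\frac d4,\frac{d+3}4\Big],\qquad X:=d^{1/15},\qquad\text{so that }M\leq X^{2n}.$$
We dilate the variables to make $v=1$, keeping the $u_i$ normalized, and we keep the same notation. Then $|k|\leq2/d$ and
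$$R=bV^n,\qquad b:=v^{(\gamma-1)/2},\qquad b^{-4/d}\leq(18d)^{1/\alpha}\leq Cd,$$
where $v$ is the original value. The last bound follows from Lemma \ref{lem:basic}$(ii)$ and $1/\alpha\leq1+3/d$. The spectral projection $\Pi$ of $H$ for $(-\infty,-\frac12]$ satisfies $\Pi\leq P$, because $\mu_{M+1}\geq-s^2$. Multiplying $w$ by a constant, we assume that $\int\Theta(V)w^2=1$.

Let $f$ be a real linear combination of the $u_i$ with $\mu_i\leq-1$, with $\|f\|=1$. It suffices to show that $\int|f|w\leq\frac13$. Set
$$h:=\min\{w,h_*\},\qquad h_*:=10^{4n+1}b.$$
On $\{V>10^4\}$ we have $\Theta(V)\geq100$, so this set contributes at most $\frac1{10}$ to $\int|f|w$. On $\{V\leq10^4,\ w>h_*\}$ we have $|f|\leq R\leq10^{4n}b\,\Theta(V)$ and $w\leq w^2/h_*$, so this set also contributes at most $\frac1{10}$. Hence $\int|f|w\leq\frac15+\int|f|h$. It remains to prove that
\begin{equation}\label{eq:goal}
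\int|f|h\to0\quad\text{as }d\to\infty,\text{ uniformly in all the data.}
\end{equation}

\emph{Step 2. Preliminary bounds.} For $a\geq\frac12$ let $R_a:=\big(\sum_{\mu_i\leq-a}u_i^2\big)^{1/2}\leq R$. Kato's inequality gives $-\Delta R_a\leq(V-a)R_a$. Integrating, we get
$$\frac a2\int R_a\leq\int_{V>a/2}VR\leq\frac Mb\Big(\frac a2\Big)^{1-n},\qquad\text{that is,}\qquad\int R_a\leq\frac Mb\Big(\frac2a\Big)^n.$$
Define
$$E:=\{V>X^{-3}\},\qquad Z:=\rd\smallsetminus E,\qquad U:=(V-X^3)_+ .$$
Using $\int_ZV^2h^2\leq1$, the bound $R_{1/2}\leq bX^{-3(n-2)}V^2$ on $Z$, and $\int V^{2n}=M/b^2$, we obtain
\begin{align*}
\int_ZR_{1/2}\,h&\leq\Big(\int_Z\frac{R_{1/2}^2}{V^2}\Big)^{1/2}\leq X^3\Big(\frac4X\Big)^{n/2},\\
h_*\|U\|&\leq10^{4n+1}X^{3-2n},\qquad\qquad h_*\int R_{2X^3}\leq10^{4n+1}X^{-n}.
\end{align*}
As $n>d/4$ and $X\to\infty$, for large $d$ we have
\begin{equation}\label{eq:tiny}
\int_ZR_{1/2}\,h\leq e^{-4d},\qquad h_*\|U\|\leq e^{-4d},\qquad h_*\int R_{2X^3}\leq e^{-4d}.
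\end{equation}
Moreover $\|\one_Eh\|\leq X^3$. Since $|g|\leq\|g\|R_{1/2}$ for $g\in\ran\Pi$, it follows that
\begin{equation}\label{eq:rough}
\int|g|h\leq2X^3\|g\|\qquad\text{for every }g\in\ran\Pi.
\end{equation}

Next, $|E|\leq b^{-2}X^{8n}$, so $|E|^{2/d}\leq CdX^4$. The sharp Sobolev constant is at least $cd$. Therefore $\|\one_Eg\|^2\leq CX^4\|\nabla g\|^2$ for all $g\in H^1$, and the operator $\one_Ee^{t\Delta}$ and its adjoint have norm at most $CX^2t^{-1/2}$. We fix $\tau:=X^{11}$. Then
\begin{equation}\label{eq:escape}
\|e^{\tau\Delta}(\one_Eh)\|\leq CX^{-1/2},\qquad\text{and}\qquad4\tau X^3\leq d\ \text{ for large }d.
\end{equation}

\emph{Step 3. The heat flow.} Let $\widetilde V:=\min\{V,X^3\}$ and $\widetilde H:=-\Delta-\widetilde V=H+U$. The kernel of $e^{-t\widetilde H}$ is symmetric and lies between those of $e^{t\Delta}$ and $e^{tX^3}e^{t\Delta}$. For $0\leq t\leq4\tau$ define
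$$h_t:=e^{t\Delta}h,\qquad\psi_t:=e^{-t\widetilde H}(\one_Zh),\qquad\xi_t:=\psi_t-h_t.$$
We have $|\log h(x+y)-\log h(x)|\leq|k\cdot y|$ and $\tau|k|^2\to0$. Hence $\frac12h\leq h_t\leq2h$ for large $d$. Then $0\leq\psi_t\leq2e^dh$ by \eqref{eq:escape}, and \eqref{eq:tiny} gives
\begin{equation}\label{eq:U}
\|U\psi_t\|\leq2e^{-3d},\qquad\|U\xi_t\|\leq2e^{-3d}.
\end{equation}
We claim that
\begin{equation}\label{eq:xi}
\|\xi_{4\tau}\|\leq C\tau X^3e^{2\tau}.
\end{equation}
By Duhamel's formula, $\xi_t$ belongs to $L^2$ and is the mild solution of
$$\partial_t\xi=-H\xi-U\xi+\widetilde Vh_t,\qquad\xi_0=-\one_Eh.$$
Here $\|\widetilde Vh_t\|\leq2X^3$, because $\widetilde V^2\leq X^6\Theta(V)$. As $H\geq-\frac12$ on $\ran(1-\Pi)$, we get
$$\|(1-\Pi)\xi_{4\tau}\|\leq C\tau X^3e^{2\tau}.$$

To estimate $\Pi\xi_{4\tau}$, note first that $\|\Pi h_{4\tau}\|\leq4X^3$ by \eqref{eq:rough}. For the indices with $\frac12\leq|\mu_i|\leq2X^3$ we use the equation
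$$\frac{\mathrm d}{\mathrm dt}\langle u_i,\psi_t\rangle=|\mu_i|\langle u_i,\psi_t\rangle-\langle u_i,U\psi_t\rangle.$$
By \eqref{eq:tiny}, \eqref{eq:escape} and \eqref{eq:U}, the $\ell^2$-norm of these coefficients at time $4\tau$ is at most $e^{2d}(e^{-4d}+8\tau e^{-3d})\leq1$. For the indices with $|\mu_i|>2X^3$, the $\ell^2$-norm is at most $\int R_{2X^3}\,\psi_{4\tau}\leq2e^{-3d}$. This proves \eqref{eq:xi}.

\emph{Step 4. Conclusion.} Let $f_t:=e^{tH}f$. Then $f_t\in\ran\Pi$ and $\|f_t\|\leq e^{-t}$. Differentiating $e^{-t\widetilde H}f_t$ with respect to $t$ we find
$$f=e^{-3\tau\widetilde H}f_{3\tau}+\int_0^{3\tau}e^{-t\widetilde H}Uf_t\dd t.$$
We take absolute values, multiply by $\psi_\tau$ and use the positivity of the kernel. With \eqref{eq:rough}, \eqref{eq:U} and \eqref{eq:xi} this yields
$$\int|f|\psi_\tau\leq\int|f_{3\tau}|\,(h_{4\tau}+|\xi_{4\tau}|)+\int_0^{3\tau}\|U\psi_{\tau+t}\|\dd t\leq C\tau X^3e^{-\tau}+6\tau e^{-3d}.$$
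On the other hand, $\psi_\tau\geq e^{\tau\Delta}(\one_Zh)=h_\tau-e^{\tau\Delta}(\one_Eh)$. So \eqref{eq:escape} gives
$$\int|f|\psi_\tau\geq\frac12\int|f|h-CX^{-1/2}.$$
These two inequalities imply \eqref{eq:goal}.
\end{proof}

\begin{proposition}\label{prop:small}
For large $d$ and $1<\gamma\leq\frac52$, every cluster of size $M\leq d^{d/30}$ is attractive.
\end{proposition}

\begin{proof}
Assume that $(C_1)$ fails and let $w$ be as in $(C_2)$. If $\int Vw^2=\infty$ there is nothing to prove. Otherwise we apply Lemma \ref{lem:key}. Since $\Theta(a)\leq a$ and $\int_0^\infty\Theta(V/v)\dd v=3V$, we obtain
$$\sum_{j=1}^M|\mu_j|\langle u_j,w\rangle^2=\kappa^2\sum_{j=1}^M\langle u_j,w\rangle^2+\int_{\kappa^2}^\infty\sum_{\mu_j\leq-v}\langle u_j,w\rangle^2\dd v\leq\frac49\int Vw^2.$$
So $(C_2)$ holds true.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
For $\gamma\geq\frac52$ this is Theorem \ref{thm:alld}. For $\gamma<\frac52$ it follows from Propositions \ref{prop:criterion} and \ref{prop:small}.
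\end{proof}

\section{Large clusters}\label{sec:large}

Our aim is to show that $D/T$ is small for a large cluster, so that $(C_1)$ holds true. By Lemma \ref{lem:sumrule}$(ii)$, we must control
$$I:=\int|\nabla R|^2$$
and the region where $V$ is large.

To control $I$ we use a Lieb--Thirring inequality with a positive gradient term. Inequalities of this kind, with the sharp leading constant in high dimensions, are obtained in \cite{lift}. A weaker one is enough here, and we prove it directly. For $\vp=0$, the next lemma is the Golden--Thompson inequality with Symanzik's proof \cite{sy}, and \eqref{eq:entropy} without its gradient term is a logarithmic Sobolev inequality of the type found in \cite{dflp}.

\begin{lemma}\label{lem:loops}
Let $t>0$ and $\vp\in C_c^\infty(\rd)$, and let $W$ be continuous and bounded below. Then $L:=-\Delta+\frac14(\Delta\vp+|\nabla\vp|^2)+W$ satisfies
$$\Tr e^{-tL}\leq(4\pi t)^{-d/2}\int e^{-tW}.$$
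\end{lemma}

\begin{proof}
Let $\mathbb P_x$ be the law of the Brownian bridge $\omega$, with generator $\Delta$, from $x$ to $x$ in time $t$. We regard $\mathbb L:=(4\pi t)^{-d/2}\int\mathbb P_x\dd x$ as a measure on $t$-periodic paths. It is invariant under the maps $\omega_u\mapsto\omega_{\sigma\pm u}$, $\sigma\in\r$. By the Feynman--Kac formula \cite{si},
$$\Tr e^{-tL}=\int\exp\Big(-\int_0^t\big(\tfrac14\Delta\vp+\tfrac14|\nabla\vp|^2+W\big)(\omega_u)\dd u\Big)\dd\mathbb L.$$
Under $\mathbb P_x$, the process $m$ given by $\mathrm dm_u=\mathrm d\omega_u+\frac{\omega_u-\omega_0}{t-u}\dd u$ is $\sqrt2$ times a standard Brownian motion. The process $\beta_u:=\frac14(\nabla\vp(\omega_u)+\nabla\vp(\omega_0))$ is bounded and adapted. Hence $\int e^{A}\dd\mathbb P_x=1$, where $A:=\int_0^t\beta_u\cdot\mathrm dm_u-\int_0^t|\beta_u|^2\dd u$. As $\omega_t=\omega_0$, It\^o's formula gives
$$A(\omega)=\int_0^t\Big(-\frac14\Delta\vp(\omega_u)+\frac{\beta_u\cdot(\omega_u-\omega_0)}{t-u}-|\beta_u|^2\Big)\dd u.$$
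This integral converges absolutely for H\"older continuous loops. Thus $\Psi(\omega):=A(\omega)-tW(\omega_0)$ satisfies $\int e^\Psi\dd\mathbb L=(4\pi t)^{-d/2}\int e^{-tW}$.

Let $\overline\Psi(\omega)$ be the average of $\Psi(\omega_{\sigma\pm\,\cdot})$ over $\sigma\in[0,t]$ and both signs. By Jensen's inequality and invariance, $\int e^{\overline\Psi}\dd\mathbb L\leq\int e^\Psi\dd\mathbb L$. The expression $\beta_u\cdot(\omega_u-\omega_0)$ is antisymmetric in the two points $\omega_0,\omega_u$. So, for each $u$, its contributions for the two signs cancel after integration in $\sigma$. Since $|\beta_u|^2\leq\frac18(|\nabla\vp(\omega_u)|^2+|\nabla\vp(\omega_0)|^2)$, we conclude that
$$\overline\Psi(\omega)\geq-\int_0^t\big(\tfrac14\Delta\vp+\tfrac14|\nabla\vp|^2+W\big)(\omega_u)\dd u,$$
and the claim follows.
\end{proof}

\begin{lemma}\label{lem:LT}
If $d\geq60$, every cluster satisfies
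$$T\geq\frac{2\pi(d-3)}e\int\rho^{1+2/d}+\frac15I.$$
\end{lemma}

\begin{proof}
For $t>0$ set
$$z:=\sqrt d\,\big(\log(4\pi t\rho^{2/d})-1\big),\qquad\chi_t:=e^{-z^2/4}\leq1,\qquad\Gamma_t:=\chi_tP\chi_t.$$
Then $0\leq\Gamma_t\leq1$, and its density $\rho_t=\chi_t^2\rho$ is smooth, positive and exponentially decaying. Let $I_t:=\int|\nabla\sqrt{\rho_t}|^2$.

We apply Lemma \ref{lem:loops} with $tW:=-1-\log\big((4\pi t)^{d/2}\rho_t\big)$. As $\max\{-\lambda,0\}\leq e^{-\lambda-1}$ for all $\lambda\in\r$, we get
$$-t\Tr(L\Gamma_t)\leq\Tr e^{-tL-1}\leq\int\rho_t.$$
Moreover,
$$\int(\Delta\vp+|\nabla\vp|^2)\rho_t=\int\big|\sqrt{\rho_t}\,\nabla\vp-\nabla\sqrt{\rho_t}\big|^2-I_t,$$
and the right-hand side tends to $-I_t$ along smooth truncations $\vp$ of $\log\sqrt{\rho_t}$. Therefore,
\begin{equation}\label{eq:entropy}
T(\Gamma_t)-\frac14I_t\geq\frac1t\int\rho_t\log\big((4\pi t)^{d/2}\rho_t\big).
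\end{equation}

We integrate this inequality with respect to $\sqrt{d/2\pi}\,\dd t/t$. For each fixed $x$, the product of this measure with $\chi_t^2$ is the standard Gaussian measure in the variable $z$. Since $\rho|\nabla\chi_t|^2=\frac4dz^2\chi_t^2|\nabla R|^2$, the IMS formula shows that $T(\Gamma_t)$ integrates to $T+\frac4dI$ and $I_t$ integrates to $I+\frac4dI$. The right-hand side of \eqref{eq:entropy} integrates to $\frac{4\pi}e\int\rho^{1+2/d}$ times
$$\frac1{\sqrt{2\pi}}\int_\r e^{-z/\sqrt d}\Big(\frac d2+\frac{\sqrt d}2z-\frac{z^2}2\Big)e^{-z^2/2}\dd z=e^{\frac1{2d}}\Big(\frac d2-1-\frac1{2d}\Big)\geq\frac{d-3}2.$$
As $\frac14-\frac3d\geq\frac15$, the proof is complete.
\end{proof}

\begin{lemma}\label{lem:I}
If $d\geq60$, every cluster of size $M\geq d^{d/30}$ satisfies $I\leq Cd^{-1/30}\,T$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the projection onto the first $M$ Dirichlet eigenfunctions of the unit cube, and let $\lambda_M$ be the $M$-th eigenvalue. Then $T(\Gamma)\leq M\lambda_M$, and $F(\Gamma)\geq M^p$ by Jensen's inequality. If $b_d$ is the volume of the unit ball and $r\geq\sqrt d$, at least $2^{-d}b_d(r-\sqrt d)^d$ points with positive integer coordinates have norm at most $r$. With Stirling's formula this gives
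$$\lambda_M\leq\pi^2\big(2(M/b_d)^{1/d}+\sqrt d\big)^2\leq(1+Cd^{-1/30})\,\frac{2\pi d}e\,M^{2/d}.$$
Using Lemma \ref{lem:basic}$(i)$, Jensen's inequality for the measure $\rho\dd x/M$, and Lemma \ref{lem:LT}, we derive
$$T\leq M\lambda_M\Big(\frac F{M^p}\Big)^{1/\alpha}\leq\lambda_MM^{-2/d}\int\rho^{1+2/d}\leq(1+Cd^{-1/30})\Big(T-\frac I5\Big).\qedhere$$
\end{proof}

Next, we show that $V$ is rarely much larger than its mean value $\bar V:=F/M$. Define
$$\Phi(\Lambda):=\int_{V>\Lambda}\rho^p,\qquad\Lambda>0.$$
Testing the inequality $-\Delta R\leq VR$ with $(R-\Lambda^{1/2s})_+$ we obtain
\begin{equation}\label{eq:cacc}
\int_{V>\Lambda}|\nabla R|^2\leq\Phi(\Lambda).
\end{equation}

\begin{lemma}\label{lem:tail}
Let $a:=2\pi\sqrt{ps/(\gamma-1)}$. Every cluster satisfies
$$\Phi(e^a\Lambda)\leq\frac{\gamma+1}{2\gamma}\,\Phi(\Lambda)\qquad\text{for all }\Lambda\geq24\bar V.$$
\end{lemma}

\begin{proof}
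Set
$$\vartheta:=\frac\pi2\min\Big\{1,\frac1a\Big(\log\frac V\Lambda\Big)_+\Big\},\qquad\Gamma_1:=\cos\vartheta\,P\cos\vartheta,\qquad\Gamma_2:=\sin\vartheta\,P\sin\vartheta.$$
By the IMS formula,
$$\cE(\Gamma_1)+\cE(\Gamma_2)=J(M)+\int\rho|\nabla\vartheta|^2+\frac1p\int\rho^p\big(1-\cos^{2p}\vartheta-\sin^{2p}\vartheta\big).$$
The last bracket is at most $1-2^{-s}\leq s$, and it vanishes outside $\{\Lambda<V<e^a\Lambda\}$. By \eqref{eq:cacc}, $\int\rho|\nabla\vartheta|^2\leq\pi^2s^2a^{-2}\Phi(\Lambda)$. Since $\cE(\Gamma_1)\geq J(M)$ by Lemma \ref{lem:basic}$(iii)$, we get
\begin{equation}\label{eq:up}
\frac ps\,\cE(\Gamma_2)\leq\frac{\gamma-1}4\Phi(\Lambda)+\Phi(\Lambda)-\Phi(e^a\Lambda).
\end{equation}

Now apply the second inequality in Lemma \ref{lem:basic}$(iii)$ to the dilation of $\Gamma_2$ that divides the kinetic energy by $3$. It reads
$$T(\Gamma_2)\geq\frac{3^{1-\alpha}}pF(\Gamma_2)+\frac{6J(M)}M\Tr\Gamma_2.$$
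We have $3^{1-\alpha}\geq1+s(\gamma-1)$, $F(\Gamma_2)\geq\Phi(e^a\Lambda)$ and $\Tr\Gamma_2\leq\Phi(\Lambda)/\Lambda$. So Lemma \ref{lem:basic}$(i)$ yields
$$\frac ps\,\cE(\Gamma_2)\geq(\gamma-1)\big(F(\Gamma_2)-6\bar V\Tr\Gamma_2\big)\geq(\gamma-1)\Big(\Phi(e^a\Lambda)-\frac14\Phi(\Lambda)\Big).$$
Combining this with \eqref{eq:up} gives the claim.
\end{proof}

\begin{proposition}\label{prop:large}
For large $d$ and $1+\frac12d^{-1/100}\leq\gamma\leq\frac52$, every cluster of size $M\geq d^{d/30}$ satisfies $(C_1)$.
\end{proposition}

\begin{proof}
As $\frac{\gamma+1}{2\gamma}\leq e^{-(\gamma-1)/5}$, iterating Lemma \ref{lem:tail} gives
$$\Phi(\Lambda)\leq2F\Big(\frac{24\bar V}\Lambda\Big)^{\ell}\quad\text{for }\Lambda\geq24\bar V,\qquad\text{where }\ \ell:=\frac{\gamma-1}{5a}=\frac{(\gamma-1)^{3/2}}{10\pi\sqrt{ps}}.$$
For large $d$ we have $\ell\geq d^{1/3}$. Then \eqref{eq:cacc} implies that
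$$\int V|\nabla R|^2\leq48\bar VI+\int_{48\bar V}^\infty\Phi(\Lambda)\dd\Lambda\leq48\bar VI+\frac{\bar VF}d.$$
Also $F=\frac p\alpha T\leq2T$. From Lemmas \ref{lem:sumrule}$(ii)$ and \ref{lem:I} we derive
$$D^2\leq48FI+\frac{F^2}d\leq Cd^{-1/30}\,T^2.$$
Hence $D/T\leq Cd^{-1/60}\leq\frac{\gamma-1}2$ for large $d$. Now Lemma \ref{lem:sumrule}$(i)$ gives
$$|\mu_{M+1}|\geq\frac{\gamma-1}{2\gamma}\,\kappa^2\geq\frac{d^{-1/100}}{10}\,\kappa^2>\frac4{d^2}\,\kappa^2>s^2\kappa^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\gamma\geq\frac52$ the result follows from Theorem \ref{thm:alld}. If $1+\frac12d^{-1/100}\leq\gamma<\frac52$ and $d$ is large, Propositions \ref{prop:small} and \ref{prop:large} show that every cluster is attractive. Proposition \ref{prop:criterion} then yields \eqref{eq:binding} for every $N\geq2$, and $(F_1)$ and $(F_2)$ provide a minimizer which is a ground state.
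\end{proof}

\end{document}
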